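\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\bphi}{\boldsymbol{\phi}}

\begin{document}
\begin{frontmatter}
\title{Stability thresholds of standing waves with arbitrary rational wave number in nonlinear LC electrical chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ring of $N$ linear inductors and nonlinear capacitors with even analytic capacitance $C(V)=1-bV^2+\dots$, $b\ne0$. For symmetric standing waves with any wave number $k=\pi r/\ell$, we prove an asymptotic formula for the Floquet stability threshold as $N\to\infty$. The five nonlinear normal modes of Chechin and Shcherbinin belong to the cases $\ell\le3$. For $\ell\ge3$, the sign of one coefficient decides whether the threshold is zero. If it is not zero and $b>0$, it is asymptotic to $2\sqrt2\pi/(\sqrt b\,N)$ for every $k$, outside a set of sizes $N$ of density zero. For $b<0$ we find the infinite family of laws $N^{-1/(\ell-1)}$ at $k=\pi-\pi/\ell$, while at the other wave numbers there is generically no power law. For $C=1-V^2$ we obtain the asymptotics for all five modes. One of them, previously assigned the threshold $7.54/N$, is unstable at every amplitude.
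\end{abstract}
\begin{keyword}
lattice models, nonlinear normal modes, standing waves, Floquet stability, thermodynamic limit
\end{keyword}
\end{frontmatter}

\section{Introduction}

Electrical lines allow one to excite a spatially extended nonlinear vibration and to follow it cell by cell. A basic question is how large its amplitude may be, in a line of given length, before it loses stability.

In scaled variables the Kirchhoff laws of an LC-chain are $\dot I_j=V_j-V_{j+1}$ and $\dot Q_j=I_{j-1}-I_j$, where $Q_j=\int_0^{V_j}C(V)\,dV$. We assume that $C(V)=1-bV^2+O(V^4)$ is even and real analytic, with $b\neq0$. The chain is \emph{hard} if $b>0$ and \emph{soft} if $b<0$. The case $C=1-bV^2$ will be called the \emph{parabolic} model. Expressing voltage through charge, $V=v(Q)$, we obtain
\begin{equation}\label{model}
\ddot Q_j=v(Q_{j-1})-2v(Q_j)+v(Q_{j+1}),\qquad Q_{j+N}=Q_j,
\end{equation}
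\[
v(Q)=Q+f(Q),\qquad f(Q)=\tfrac b3Q^3+v_5Q^5+v_7Q^7+\dots
\]
These are also the equations for the bond extensions of a Fermi--Pasta--Ulam (FPU) chain with even potential.

Bhat and Osting~\cite{BO} studied the zone boundary mode of the hard parabolic model. Chechin and Shcherbinin~\cite{CS} found its five symmetry-determined nonlinear normal modes (NNMs), with voltage patterns
\begin{gather*}
\bphi_1:\{1,-1\},\qquad \bphi_2:\{1,1,-1,-1\},\qquad \bphi_3:\{1,0,-1,0\},\\
\bphi_4:\{1,0,-1\},\qquad \bphi_5:\{1,1,0,-1,-1,0\}.
\end{gather*}
For $b=1$ they reported critical voltage amplitudes $A_c(N)$ close to $3.62/N$, $2.89/\sqrt N$, $8.57/N$, $7.54/N$ and $7.54/N$. The last three laws rest on numerical fits.

For FPU chains, the zone boundary mode is well understood~\cite{PR,Yo}. The work closest to ours is that of Chechin and Ryabov~\cite{CR}, who used asymptotic expansions and numerical stability diagrams to treat all six NNMs of the hard and soft FPU-$\beta$ chains. These modes have $\ell\le3$, and we claim no priority for their thresholds. Flach, Ivanchenko and Kanakov~\cite{FIK} derived perturbatively a threshold for $q$-breathers that is independent of the mode number. Morgante, Johansson, Kopidakis and Aubry~\cite{MJKA} described the two families of commensurate standing waves in Klein--Gordon and discrete Schr\"odinger lattices. They discovered oscillatory instabilities caused by discreteness, which persist at arbitrarily small amplitude in the infinite lattice.

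In the present paper we determine the threshold rigorously for every rational wave number and both signs of $b$. To do so we must control all Floquet multipliers, including those involved in resonances of high order. The main result is Eq.~\eqref{main}. Its consequences are the universal law~\eqref{hard}, the new exponents~\eqref{soft}, the absence~\eqref{nolaw} of a power law, and the corrected list~\eqref{five} for the five NNMs.

Section~\ref{s2} constructs the waves. Section~\ref{s3} reduces the Floquet problem to finite matrices, which are classified in Sect.~\ref{s4} and analyzed in Sects.~\ref{s5} and~\ref{s6}. Section~\ref{s7} treats the modes $\bphi_1$--$\bphi_4$, and Sect.~\ref{s8} gives the scaling laws.

\section{Symmetry-determined standing waves}\label{s2}

Fix $k=\pi r/\ell$ with coprime integers $0<r\le\ell$. Let $L$ be the order of the root of unity $e^{ik}$. The size $N$ always runs over multiples of $L$. The phonon frequencies are $\omega_p=2|\sin(p/2)|$, and we put $\omega=\omega_k$. An angle is called \emph{rational} if it lies in $\pi\mathbb Q$.

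We need two arithmetic facts; see~\cite{Rink} for related arguments. If $\ell\ge3$ and $k\ne\pi/3$, then $e^{ik}$ has a Galois conjugate $e^{ik'}$ with
\begin{equation}\label{conj}
3\pi/5\le k'<\pi .
\end{equation}
Indeed, take $k'=\pi-\pi/L$, $\pi-2\pi/L$ or $\pi-4\pi/L$ for $L$ odd, $L\equiv0$ or $L\equiv2\pmod 4$, respectively. The corresponding automorphism of $\overline{\mathbb Q}$ sends $\omega$ to $\pm\omega_{k'}$ and keeps sines of rational angles in $[-1,1]$. Now $\omega_{k'}>1$, and also $\omega>1$ when $\ell\le2$. Hence, for rational $p$ and integer $n\ge2$,
\begin{equation}\label{nonres}
\omega_p=n\omega\quad\text{only if}\quad k=\pi/3,\ \ p\equiv\pi,\ \ n=2 .
\end{equation}

Let $\ell\ge2$ and $\tau=\Omega t$. We apply the standard equivariant Lyapunov--Schmidt reduction to $H^1$ functions with
\[
Q_{j+\ell}=(-1)^rQ_j,\qquad Q(-\tau)=Q(\tau)=-Q(\tau+\pi).
\]
Their harmonics $e^{i(pj+\nu\tau)}$ have $p\in k+\frac{2\pi}{\ell}\mathbb Z$ and odd $\nu$. By~\eqref{nonres}, only the four harmonics $(\pm k,\pm1)$ are resonant. Let $P$ project onto them. Let $R$ vanish on them and multiply the other harmonics by
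\begin{equation}\label{R}
R(p,\nu)=\frac{\omega_p^2}{\omega_p^2-\Omega^2\nu^2}.
\end{equation}
Write $PQ=Y=\mathrm{Re}(Ze^{ikj})\cos\tau$ with $Z=ae^{i\theta}$. The nonresonant part of~\eqref{model} is $Q=Y-Rf(Q)$. For $\Omega$ near $\omega$ it has a unique small solution, analytic in $Z,\bar Z,\Omega^2$. The remaining equation is $B=0$, where
\[
(1-\Omega^2/\omega^2)Y+Pf(Q)=\mathrm{Re}(Be^{ikj})\cos\tau .
\]
Translation, change of sign and inversion of the chain show that $B$ commutes with $Z\mapsto e^{i\pi/\ell}Z$ and $Z\mapsto\bar Z$. Thus $B$ has real coefficients and contains only monomials $Z^m\bar Z^n$ with $m-n\equiv1\pmod{2\ell}$:
\begin{equation}\label{B}
\begin{aligned}
B/Z&=B_0(a^2,\Omega^2)+\kappa(\Omega^2)a^{2\ell-2}e^{-2i\ell\theta}+O(a^{2\ell}),\\
B_0&=1-\Omega^2/\omega^2+3ba^2/16+O(a^4).
\end{aligned}
\end{equation}

For $\theta=0$ and $\theta=\pi/(2\ell)$, the function $B/Z$ is real, and $B=0$ determines $\Omega^2$. We obtain two families of \emph{standing waves}, defined for $0<a<a_{\max}$ independently of $N$:
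\begin{equation}\label{wave}
Q_j=a\cos\xi\cos\tau+O(a^3),\qquad \xi=kj+\theta .
\end{equation}
Each is invariant, up to sign, under a lattice inversion that sends $\xi$ to $-\xi$ modulo $\pi$. Both $\Omega^2$ and $W=f'(Q)$ are analytic in
\[
\eps=ba^2/16,
\]
and
\begin{equation}\label{W}
W=4\eps(1+\cos2\xi)(1+\cos2\tau)+O(\eps^2),\qquad
\Omega^2=\omega^2(1+3\eps)+O(\eps^2).
\end{equation}
For $\ell=2$, the coefficient $3$ is replaced by $3+\cos4\theta$.

By uniqueness, the modes $\bphi_2,\dots,\bphi_5$ are the waves with $(k,\theta)=(\frac\pi2,\frac\pi4)$, $(\frac\pi2,0)$, $(\frac{2\pi}3,\frac\pi6)$, $(\frac\pi3,\frac\pi6)$. Their voltage amplitudes satisfy $A/a\to\frac1{\sqrt2},1,\frac{\sqrt3}2,\frac{\sqrt3}2$ as $a\to0$.

The pinning of the wave to the lattice is measured by
\begin{equation}\label{gamma}
\gamma(a)=\partial_\theta\,\mathrm{Im}(B/Z)=-2\ell\kappa\cos(2\ell\theta)\,a^{2\ell-2}+O(a^{2\ell}).
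\end{equation}
Here the derivative is evaluated on the wave, and $\kappa=\kappa(\omega^2)$. Being analytic, $\gamma$ either vanishes identically or has a constant sign for small $a>0$.

To calculate $\kappa$, treat $Z$ and $\bar Z$ as independent, and put $Z=0$, $\Omega=\omega$, $\zeta=\frac12\bar Ze^{-ikj}$. Expanding $Q=\sum\zeta^mu_m(\tau)$ and $f(Q)=\sum\zeta^mf_m(\tau)$ over odd $m$ gives the finite recursion
\begin{equation}\label{rec}
\begin{aligned}
&u_1=\cos\tau,\qquad u_m=-R(mk,\cdot)f_m\quad(3\le m\le2\ell-3),\\
&\kappa=\frac{4^{1-\ell}}{\pi}\int_0^{2\pi}f_{2\ell-1}\cos\tau\,d\tau .
\end{aligned}
\end{equation}
In particular, $\kappa$ is a positive multiple of $v_{2\ell-1}$ plus a polynomial in the lower coefficients.

For $\ell=3$ we have $f_5=bu_3\cos^2\tau+v_5\cos^5\tau$. Here $u_3=0$ for $k=2\pi/3$, and $u_3=-\frac b3\cos\tau+\frac b{15}\cos3\tau$ for $k=\pi/3$. The parabolic model has $v_5=b^2/3$, so
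\begin{equation}\label{k3}
\kappa=\frac{5b^2}{384}\quad(k=2\pi/3),\qquad
\kappa=\frac{b^2}{16}\Big(\frac5{24}-\frac7{30}\Big)=-\frac{b^2}{640}\quad(k=\pi/3).
\end{equation}

Consider now the parabolic model with any $\ell\ge3$. From $v=Q+\frac b3v^3$, every $v_{2m+1}/b^m$ is a positive rational number. If $k=\pi-\pi/\ell$, then $\omega_{mk}=2|\cos\frac{m\pi}{2\ell}|<\omega$ for all $m$ in~\eqref{rec}, so $-R\ge0$. Products of cosine polynomials with nonnegative coefficients again have nonnegative coefficients. Hence $\kappa/b^{\ell-1}>0$.

For fixed $\ell$, this quotient is a rational function of $\cos k$ over $\mathbb Q$, so it is also nonzero at all conjugate wave numbers. These are the $k$ with $r\ell$ even. Thus, \emph{in the parabolic model, $\kappa\ne0$ whenever $r\ell$ is even.}

\section{The method for studying standing wave stability}\label{s3}

The variational system is $\Omega^2\partial_\tau^2y=\Delta[(1+W)y]$, where $\Delta$ is the second difference. Since $W$ has periods $\ell$ in $j$ and $\pi$ in $\tau$, it splits into subsystems of dimension $\ell$, as in~\cite{CS,CZ}. Their Floquet solutions consist of harmonics
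\[
p\in q+\tfrac{2\pi}\ell\mathbb Z,\qquad \nu\in\lambda+2\mathbb Z .
\]
The wave is \emph{unstable} if a nonreal $\lambda$ occurs for some $q\in\frac{2\pi}N\mathbb Z$. The threshold $a_c(N)$ is the infimum of the unstable amplitudes, or $a_{\max}$ if there are none.

For now let $q$ be any real number. An \emph{unstable sequence} is a sequence of Floquet data $(q,\lambda,a)$ with $\lambda\notin\mathbb R$ and $a\to0$. The multipliers $e^{i\pi\lambda}$ approach those of the linear chain. Choosing representatives and passing to a subsequence, we may therefore write
\[
q=q_0+\delta,\qquad\lambda=\lambda_0+\mu,\qquad\lambda_0\in\mathbb R,\qquad\delta,\mu\to0 .
\]
The \emph{cluster} of $(q_0,\lambda_0)$ is the finite set of its harmonics with $\omega_p=\omega|\nu|$. Let $P$ now project onto the cluster. Define $R$ on the other harmonics by~\eqref{R}, evaluated at $(p+\delta,\nu+\mu)$. It is bounded and analytic in the parameters. Then $y=(1+RW)^{-1}Py$, and the Floquet problem is equivalent to
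\begin{equation}\label{red}
\big[\omega_{p+\delta}^2-\Omega^2(\nu+\mu)^2+\omega_{p+\delta}^2PW(1+RW)^{-1}\big]Py=0 .
\end{equation}

If the cluster contains $(0,0)$, it contains nothing else, by~\eqref{nonres} and because $\pi\notin\frac{2\pi}3\mathbb Z$. Equation~\eqref{red} then reads $\mu=\pm\Omega^{-1}\omega_\delta\sqrt{1+O(\eps)}$. For either sign, the right side is a contraction in $\mu$ that preserves the real axis. So $\mu$ is real, and this cluster supports no unstable sequence.

In any other cluster, label the harmonics by angles $x\in(-\pi,\pi)\setminus\{0\}$ with
\[
p\equiv2x,\qquad\omega\nu=2\sin x .
\]
Division of~\eqref{red} by $\omega_{p+\delta}^2$ gives an analytic matrix $G(\mu,\delta,\eps)$ with $G(\mu)^*=G(\bar\mu)$. For $\ell\ge3$, Eq.~\eqref{W} yields
\begin{equation}\label{G}
G=\mathrm{diag}\Big(\frac{\delta\cos x+\eps\sin x-\omega\mu}{\sin x}\Big)+\eps K+O(|\mu|^2+\delta^2+\eps^2).
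\end{equation}
The matrix $K$ has zero diagonal. It couples only harmonics with $p-p'\equiv0,\pm2k$ and $\nu-\nu'=0,\pm2$. Small zeros of $\det G$ satisfy $\mu=O(|\delta|+|\eps|)$.

Along an unstable sequence, take unit vectors $w$ with $G(\mu)w=0$. Then
\[
w^*\frac{G(\mu)-G(\bar\mu)}{\mu-\bar\mu}\,w=0,
\]
so every limit of these vectors satisfies
\begin{equation}\label{krein}
\sum_x\frac{|w_x|^2}{\sin x}=0 .
\end{equation}
This is Krein's condition~\cite{YS}. It involves only $\partial_\mu G$ at the origin and holds for $\ell=2$ as well. Consequently, \emph{only clusters containing both signs of $\sin x$ need be considered.}

\section{Variational system splitting into resonant clusters}\label{s4}

Let $\ell\ge3$. Take two harmonics of one cluster, $x=z+h\in(0,\pi)$ and $x'=z-h\in(-\pi,0)$, with $\nu-\nu'=2n$. Complex conjugation acts on such pairs as $z\mapsto-z$, and time reversal acts as $h\mapsto\pi-h$. Both preserve instability. We may therefore assume
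\begin{equation}\label{res}
\cos z\,\sin h=n\sin\frac k2,\qquad h\in\frac{\pi}{2\ell}\mathbb Z,\qquad0\le z<h\le\frac\pi2 .
\end{equation}
Since $1\le n\le1/\sin\frac\pi{2\ell}<\ell$, there are finitely many solutions. They are of three kinds.

\begin{enumerate}
\item If $n=1$ and either $z=0$ or $h=\pi/2$, then $\sin x=\sin(k/2)$. By~\eqref{nonres}, the cluster is $\{(\pm k,\pm1)\}$. We call it the \emph{carrier cluster}.
\item If $n\ge2$ and $z=0$, then $k=\pi/3$ by~\eqref{nonres}, and the cluster is $\{(\pi,\pm2)\}$. We call it the \emph{edge cluster}.
\item All other solutions $\rho=(z,h,n)$ are called \emph{resonances}. They have $z>0$ and form a set $\mathcal R$. For $k<\pi/2$ this set contains
\[
n=1,\qquad h=(\pi-k)/2,\qquad\cos z=\tan(k/2),
\]
an instance of the four-wave \emph{umklapp} resonance of the FPU chain~\cite{GLC}.
\end{enumerate}

Suppose a resonance had rational $z$. In the identity $(2\cos z)(2\sin h)=2n\omega$, both factors on the left would have the form $|1-\zeta|$, with $\zeta\ne1$ a root of unity. The $2$-adic valuation of such a number is $2^{1-m}$ if $\zeta$ has order $2^m$, and zero otherwise~\cite{Wa}. The right side has valuation at least $1$. So one factor equals $2$, or both equal $\sqrt2$.

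As $0<z<h$, the only possibility is $h=\pi/2$. Then $2\cos z=n\omega$ with $n\ge2$, and~\eqref{nonres} gives $z=0$, a contradiction. Thus, \emph{for every resonance, the number}
\begin{equation}\label{alpha}
\alpha_\rho=\frac{q_0}{2\pi}=\frac{z+h}\pi
\end{equation}
\emph{is irrational.}

Next, suppose that a cluster contains both signs, is not the carrier cluster, and has $K_{xx'}\ne0$ for some two harmonics.

If $\nu=\nu'$, then $p'\equiv-p$ and $2p\equiv\pm2k$, whence $|\sin x|=\cos(k/2)$. All angles of the cluster are then rational. A harmonic $x''$ of the opposite sign satisfies $\sin x-\sin x''=n\omega$ with an integer $n\ne0$. Conjugation gives $2\sin(k'/2)\le1+\cos(k'/2)$, that is, $\tan(k'/4)\le\frac12$. This contradicts~\eqref{conj}, since $\tan\frac{3\pi}{20}>\frac12$. For $k=\pi/3$ the relation is also impossible, since it equates an integer multiple of $\sqrt3/2$ with $n$.

If $\nu-\nu'=2$, write again $x,x'=z\pm h$. Then $\cos z\sin h=\sin(k/2)$ and $4h\equiv0,\pm2k$. So $|\sin h|$ equals $1$, $\sin(k/2)$ or $\cos(k/2)$. The first two values give the carrier cluster. The third gives
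\begin{equation}\label{umk}
\sin^2z=1-\tan^2\frac k2,\qquad\sin x\sin x'=-\sin^2\frac k2\,\tan^2\frac k2,
\end{equation}
which is the umklapp pair, up to the two symmetries.

A third harmonic $z+h''$ in this cluster would have $\cos h''\ne\cos h$ and would satisfy, for some integer $n$,
\[
(\cos h-\cos h'')\sin z=n\omega-(\sin h-\sin h'')\cos z .
\]
Then $\sin z$ would lie in the totally real field generated by the sines of multiples of $\pi/(2\ell)$. But by~\eqref{conj} and~\eqref{umk}, its square has a negative conjugate. For $k=\pi/3$ the field is $\mathbb Q(\sqrt3)$, which does not contain $\sqrt{2/3}$.

We conclude that \emph{a cluster containing both signs is the carrier cluster, or consists of the umklapp pair alone, or has $K=0$.}

\section{Stability analysis of the carrier cluster}\label{s5}

Take $q_0=k$, $\lambda_0=1$, and use the basis
\[
\cos\xi\cos\tau,\quad\cos\xi\sin\tau,\quad\sin\xi\cos\tau,\quad\sin\xi\sin\tau,
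\]
numbered $1$ to $4$. Time reversal and inversion show that $F=\det G$ is even in $\mu$ and in $\delta$. Hence it is analytic in
\[
\Lambda=4\mu^2,\qquad X=c^2\delta^2,\qquad\eps,\qquad\text{where }c=\cot(k/2).
\]
The same symmetries split $G$ into the blocks $\{1,2\}$, $\{3,4\}$ at $\delta=0$, and into $\{1,3\}$, $\{2,4\}$ at $\mu=0$. In particular, $G(0,0,\eps)=\mathrm{diag}(g_1,\dots,g_4)$. For $\ell\ge3$,
\begin{equation}\label{g}
g_1=6\eps+O(\eps^2),\qquad g_2=0,\qquad g_3=\gamma,\qquad g_4=-2\eps+O(\eps^2).
\end{equation}
The values of $g_1$ and $g_4$ follow from~\eqref{W}. The other two are exact. Indeed, $\partial_\tau Q$ solves the variational system, and the restriction of $G(0,0,\eps)$ to functions even in $\tau$ is the Jacobian of $Z\mapsto B$.

At $\eps=0$, the matrix $G$ is diagonal in the exponential basis, and its entries have linear parts $\pm2\mu\pm c\delta$. So $F=(\Lambda-X)^2+\dots$ there. The Weierstrass preparation theorem gives
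\[
F=U\cdot(\Lambda^2-2T\Lambda+\Pi),\qquad U(0)=1,
\]
with $T,\Pi$ real analytic in $(X,\eps)$. All four exponents $\mu$ are real exactly when $T$, $\Pi$ and $D=T^2-\Pi$ are nonnegative.

Because $g_2=0$, the determinants of the blocks $\{1,2\}$ and $\{2,4\}$ equal $-\Lambda(1+O(|\eps|+|\Lambda|))$ and $-X(1+O(|\eps|+X))$. Therefore, at $X=0$,
\begin{equation}\label{TP}
\Pi=0,\qquad2T=g_3g_4(1+O(\eps)),\qquad\partial_X\Pi=-g_1g_3(1+O(\eps)).
\end{equation}
Also $\partial_XT=1+O(\eps)$ there, so
\begin{equation}\label{D0}
D(0,\eps)=T(0,\eps)^2,\qquad\partial_XD(0,\eps)=g_3\big(g_1+g_4+O(\eps^2)\big).
\end{equation}
The factor $g_3$ is exact in these formulas, whatever its order of vanishing.

Now fix a small $\delta\ne0$. At $\eps=0$ the four zeros $\pm\mu_\pm$ are simple, so only diagonal entries affect them to first order:
\[
\mu_\pm=\Big(\cos\frac\delta2\pm c\sin\frac\delta2\Big)\Big(1+\frac\eps2\Big)-1+O(\eps^2).
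\]
Since $D=4(\mu_+^2-\mu_-^2)^2$, we get
\begin{equation}\label{D1}
D(X,0)=\tfrac14X\delta^4(1+O(\delta^2)),\qquad\partial_\eps D(X,0)=-2X\delta^2(1+O(\delta^2)).
\end{equation}
Equations~\eqref{D0} and~\eqref{D1} account for all Taylor terms of $D$ except those divisible by $\eps^2X^2$, and these are $o(\eps X\delta^2)$. Altogether,
\begin{equation}\label{D}
\begin{aligned}
T&\simeq X-\eps\gamma,\qquad\Pi\simeq X(X-6\eps\gamma),\\
D&\simeq\eps^2\gamma^2+X\big(4\eps\gamma-2\eps\delta^2+\tfrac14\delta^4\big).
\end{aligned}
\end{equation}
Here $\simeq$ means that each monomial carries a factor tending to $1$ as $(\delta,\eps)\to0$. Recall that $\gamma=O(\eps^2)$. There are three cases.

\begin{enumerate}
\item If $b\gamma>0$, then $T<0$ at $\delta=0$. The wave is unstable at all small amplitudes.
\item If $b>0$ and $\gamma\le0$, then $T,\Pi\ge0$. Instability means $D<0$, which requires
\begin{equation}\label{ch}
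0<\delta^2\le(1+o(1))\,8\eps .
\end{equation}
Conversely, let $\delta^2=8s\eps$ with fixed $0<s<1$. Then $D\sim16s(s-1)\eps^2X<0$.
\item If $b<0$ and $\gamma\ge0$, then again $T,\Pi\ge0$. The only term of $D$ that can be negative is $4\eps\gamma X$. Instability requires
\begin{equation}\label{cs}
0<\delta^2\le(1+o(1))\,2\gamma .
\end{equation}
Conversely, let $\gamma>0$ and $\delta^2=2s\gamma$ with fixed $0<s<1$. Then $D\sim4(1-s)\eps\gamma X<0$.
\end{enumerate}
Case 2 is the modulational instability. Case 3 is an oscillatory instability of the kind found in~\cite{MJKA}.

\section{Stability analysis of the other clusters}\label{s6}

\emph{The edge cluster.} Here
\[
G=\mathrm{diag}(\eps-\delta^2/4\mp\mu)+O(|\mu|^2+\eps^2+\delta^4),
\]
so $\mu=O(|\eps|+\delta^2)$. By~\eqref{krein}, both components of $w$ stay away from zero. Both diagonal entries must then be $o(|\eps|+\delta^2)$. An unstable sequence therefore has
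\begin{equation}\label{edge}
b>0,\qquad\delta^2\sim4\eps .
\end{equation}

\emph{The umklapp pair.} Here $|K_{xx'}|=1$. By~\eqref{G} and~\eqref{umk}, the leading part of $\det G$ is a quadratic polynomial in $\mu$ whose discriminant is a positive multiple of
\[
(\eps-\delta\tan z)^2-\eps^2\tan^2(k/2).
\]
Rescale $\mu,\delta,\eps$ by $|\delta|+|\eps|$. Nonreal zeros of the limiting polynomial persist. Simple real zeros remain real, because the zeros of $\det G$ are symmetric under conjugation. Hence, along an unstable sequence, all limit points of $(\delta/\eps)\tan z$ lie in
\begin{equation}\label{sector}
[\,1-\tan(k/2),\ 1+\tan(k/2)\,]\subset(0,2).
\end{equation}
Every fixed interior value gives instability for small $a$.

\emph{The remaining clusters.} These have $K=0$. Let $(\hat\mu,\hat\delta,\hat\eps)$ be a limit of the rescaled parameters. By~\eqref{G}, the limiting vector $w$ is supported on the angles with
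\[
\hat\delta\cos x+\hat\eps\sin x=\omega\hat\mu .
\]
A line meets a circle at most twice, so there are at most two such angles, however large the cluster is. By~\eqref{krein} there are exactly two, of opposite signs. They form a resonance, and subtraction of their equations gives
\begin{equation}\label{ray}
(\delta/\eps)\tan z\to1 .
\end{equation}

To decide whether instability occurs along this ray, put $\mu=\eps\hat\mu$, $\delta=\eps\hat\delta$. The matrix $G/\eps$ is analytic in $(\hat\mu,\hat\delta,\eps)$ and diagonal at $\eps=0$. At the crossing $\hat\delta=\cot z$, only two diagonal entries vanish. Eliminating the other harmonics by a Schur complement leaves a $2\times2$ matrix $H$. It is Hermitian for real $\hat\mu$, and $H_{12}=O(\eps)$.

By Weierstrass preparation, the two zeros of $\det H$ have a real analytic discriminant $d(\hat\delta,\eps)$. The function $d(\hat\delta,0)$ is a positive multiple of $(\hat\delta-\cot z)^2$. So the minimum of $d$ over $\hat\delta$ is attained on an analytic curve $\hat\delta(\eps)$ and is itself analytic. For small $\eps$ of the sign of $b$, this leaves two possibilities:
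\begin{itemize}
\item The minimum is nonnegative, and the resonance supports no unstable sequence.
\item The minimum is negative, and the whole curve $\delta=\eps\hat\delta(\eps)$ is unstable. We then call the resonance \emph{open}.
\end{itemize}
Let $\mathcal R_o\subset\mathcal R$ consist of the open resonances and, when $k<\pi/2$, the umklapp resonance. This set does not depend on $N$.

We now show that resonances are generically open. The equations $H_{11}=H_{22}=0$ define a real analytic curve parametrized by $\eps$. Suppose $H_{12}\ne0$ at a point of this curve, and vary real $\hat\mu$ near that point. The entries $H_{11}$ and $H_{22}$ have slopes of opposite signs, so $\det H=H_{11}H_{22}-|H_{12}|^2<0$ throughout. Both zeros are then nonreal. Hence the resonance is open unless $H_{12}$ vanishes identically on the curve.

Add $s$ to the coefficient $v_{2\ell-1}$. This changes $W$ by
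\[
s(2\ell-1)(a\cos\xi\cos\tau)^{2\ell-2}+O(a^{2\ell}).
\]
It changes $G/\eps$, and moves the curve, by $O(\eps^{\ell-2})$. All off-diagonal entries of $G/\eps$ are $O(\eps)$, together with their derivatives in $\hat\mu$ and $\hat\delta$. So the change of the Schur correction and the displacement of the curve affect $H_{12}$ only by $O(\eps^{\ell-1})$.

The coefficient of $\eps^{\ell-2}$ in $H_{12}$ on the curve is therefore affine in $s$. Its slope is a nonzero multiple of a Fourier coefficient of $(\cos\xi\cos\tau)^{2\ell-2}$. Writing $p-p'\equiv2km$ with $0\le m<\ell$, we find that, up to a nonzero factor, this coefficient equals
\[
\binom{2\ell-2}{\ell-1+n}\left[\binom{2\ell-2}{\ell-1-m}+\cos(2\ell\theta)\binom{2\ell-2}{m-1}\right].
\]
Since $n<\ell$, it vanishes only when $\theta=\pi/(2\ell)$ and $m=\ell/2$; in that case $h=\pi/4$.

Call a property \emph{generic} if, for any fixed values of the other Taylor coefficients of $v$, it holds for all but finitely many $v_{2\ell-1}$. We have proved that \emph{generically $\kappa\ne0$ and every resonance belongs to $\mathcal R_o$, except possibly those with $h=\pi/4$ for the family $\theta=\pi/(2\ell)$.}

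\section{Stability analysis of modes $\bphi_1$--$\bphi_4$}\label{s7}

For $\bphi_1$ and $\bphi_2$, the function $W$ is independent of $j$. Each wave number obeys the Hill equation $\ddot y+\omega_p^2(1+W)y=0$, with
\[
W=bA^2\cos^2\tau+O(A^4),\qquad\Omega^2=\omega^2(1+bA^2/4)+O(A^4).
\]
Since $\omega_p\le2<2\omega$, only the first instability interval matters for small $A$. Its ends are the two lowest antiperiodic eigenvalues~\cite{MW}. One is exactly $\omega^2$, with eigenfunction $\dot Q$. First-order perturbation of the eigenfunction $\cos\tau$ gives the other as $\omega^2(1-bA^2/2)+O(A^4)$.

The admissible values of $\omega_p^2/\omega^2$ adjacent to $1$ are $\cos^2(\pi/N)$ for $\bphi_1$ and $1\pm\sin(2\pi/N)$ for $\bphi_2$. Thus
\begin{equation}\label{f12}
\bphi_1:\ A_c\sim\frac{\sqrt2\,\pi}{\sqrt b\,N}\quad(b>0),\qquad
\bphi_2:\ A_c\sim2\sqrt{\frac{\pi}{|b|N}} .
\end{equation}
For $b<0$, the threshold of $\bphi_1$ stays away from zero. The first formula agrees with the known FPU threshold $\pi^2/(3\beta N^2)$ for the energy per site~\cite{PR}, where $\beta=b/3$. The Mathieu approximation in~\cite{CS} gives different constants because it omits the shift of $\Omega$, which has the same order as $W$.

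For $\bphi_3$, every solution of~\eqref{res} belongs to the carrier cluster. Equations~\eqref{TP} and~\eqref{D0} remain valid, now with $c=1$ and $(g_1,g_3,g_4)=(8,-4,-4)\eps+O(\eps^2)$. Since $\Omega^2=\omega^2(1+4\eps)+O(\eps^2)$, the zeros $\mu_\pm$ have no first-order shift, and $\partial_\eps D(X,0)=0$. Hence
\[
T\simeq\delta^2+8\eps^2,\qquad\Pi\simeq\delta^2(\delta^2+32\eps^2),\qquad
D\simeq64\eps^4-16\eps^2\delta^2+\tfrac14\delta^6 .
\]
Case 2 of Sect.~\ref{s5} therefore holds with $|\eps|$ in place of $\eps$. The smallest admissible $|\delta|>0$ is $2\pi/N$. For both signs of $b$ we obtain
\begin{equation}\label{f3}
\bphi_3:\ A_c\sim\frac{2\sqrt2\,\pi}{\sqrt{|b|}\,N}.
\end{equation}

For $\bphi_4$ in the model $C=1-V^2$, no smallness assumption is needed. Let $0<A<1$. The charges are $Q(t)\{1,0,-1\}$, with $\ddot Q+3v(Q)=0$. The perturbation $\eta(t)\{1,-2,1\}$, which carries no total charge, satisfies
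\begin{equation}\label{hill}
\ddot\eta+\big(2+v'(Q)\big)\eta=0 .
\end{equation}
Here $v'=1/(1-V^2)$ and $v/Q=3/(3-V^2)$. For $V\ne0$,
\[
2+v'-\frac{3v}Q=\frac{2V^4}{(1-V^2)(3-V^2)}>0,\qquad2+v'<3v' .
\]
So the coefficient in~\eqref{hill} lies strictly between those of the linear equations satisfied by $Q$ and by $\dot Q$.

Let $Q$ be maximal at $t=0$ and first vanish at $t_0$. Let $\eta_1,\eta_2$ solve~\eqref{hill} with initial data $(1,0)$ and $(0,1)$. Their Pr\"ufer angles $\psi_i$, defined by $\tan\psi_i=\eta_i/\dot\eta_i$, start at $\pi/2$ and $0$. Sturm comparison with $Q$ and $-\dot Q$ gives
\[
\psi_1(t_0)>\pi,\qquad0<\psi_2(t_0)<\pi/2 .
\]
Also $\psi_1<\psi_2+\pi$, by uniqueness for the angle equation. Thus $\eta_1(t_0)<0<\dot\eta_2(t_0)$.

The coefficient in~\eqref{hill} is even and has period $2t_0$. Half the trace of its monodromy matrix is therefore $2\eta_1(t_0)\dot\eta_2(t_0)-1$~\cite{MW}, which is less than $-1$. Hence \emph{for $C=1-V^2$ the mode $\bphi_4$ is unstable for every $0<A<1$ and every $N$ divisible by three.}

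This instability lies in the subsystem $j=0$, which is absent from the range $j=1,\dots,N/6$ used in Sect.~8 of~\cite{CS}. If that subsystem is discarded, Eq.~\eqref{D} gives the threshold $\sqrt6\pi/N\approx7.70/N$, close to the value fitted there.

\section{Asymptotic behavior of $a_c(N)$ for $N\to\infty$}\label{s8}

Let $\ell\ge3$ and $b\gamma\le0$ for small $a$. For $b>0$, put $a_0(N)=2\sqrt2\pi/(\sqrt b\,N)$. For $b<0$, let $a_0(N)$ be the small positive root of
\[
\gamma(a)=2\pi^2/N^2,
\]
with $a_0=\infty$ if $\gamma\equiv0$. For a resonance $\rho$, put
\begin{equation}\label{arho}
a_\rho(N)^2=\frac{32\pi\tan z}{|b|\,\chi_\rho}\;\frac{\{-\sigma N\alpha_\rho\}}N,\qquad\sigma=\mathrm{sgn}\,b .
\end{equation}
Here braces denote the fractional part, $\chi_\rho=1+\tan(k/2)$ for the umklapp resonance, and $\chi_\rho=1$ otherwise. Let $a_*(N)$ be the least of $a_0(N)$ and the $a_\rho(N)$ with $\rho\in\mathcal R_o$. If $a_*$ is finite, it tends to zero.

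The admissible set $\frac{2\pi}N\mathbb Z$ contains $k$ and is invariant under $q\mapsto-q$ and $q\mapsto q+2\pi/\ell$. For the carrier and edge clusters, the smallest nonzero admissible $|\delta|$ is thus $2\pi/N$. For a resonance, the smallest admissible $|\delta|$ with $\sigma\delta>0$ is $\frac{2\pi}N\{-\sigma N\alpha_\rho\}$.

Fix a small $s>0$. Suppose there were unstable amplitudes $a\le(1-s)a_*(N)$ for arbitrarily large $N$. They would give an unstable sequence. By Sects.~\ref{s3}--\ref{s6}, a subsequence would satisfy~\eqref{ch}, \eqref{cs} or~\eqref{edge}, or else~\eqref{sector} or~\eqref{ray} for some $\rho\in\mathcal R_o$. The first three imply $a\ge(1-o(1))a_0$, and the last two imply $a\ge(1-o(1))a_\rho$. This is a contradiction. If $a_*=\infty$, there is no unstable sequence at all.

Conversely, take the smallest admissible $\delta$ just described, with $N$ large. Section~\ref{s5} gives instability at $a=(1+s)a_0$ when $a_0$ is finite. Section~\ref{s6} gives instability at $a=(1+s)a_\rho$ for the umklapp resonance. For any other $\rho\in\mathcal R_o$, the continuous unstable curve reaches this $\delta$ at an amplitude $a\sim a_\rho$. Since $s$ is arbitrary, we have proved the following result.

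\medskip
\noindent\textbf{Theorem.} \emph{Let $C$ be even and analytic with $b\ne0$. Consider either standing wave~\eqref{wave} with $k=\pi r/\ell$, $\ell\ge3$. If $b\gamma(a)>0$ for small $a>0$, then $a_c(N)=0$ for every $N$. Otherwise, as $N\to\infty$ through the multiples of $L$,}
\begin{equation}\label{main}
a_c(N)\sim\min\Big(a_0(N),\ \min_{\rho\in\mathcal R_o}a_\rho(N)\Big).
\end{equation}
\emph{If the right side is infinite, the assertion is that $\inf_Na_c(N)>0$.}
\medskip

By~\eqref{gamma}, if $\kappa\ne0$, then exactly one of the two waves has $b\gamma\le0$. The next three consequences concern waves with $b\gamma\le0$.

\emph{Hard chains.} The inequality $a_\rho<a_0$ means
\[
\{-N\alpha_\rho\}<\frac{\pi\chi_\rho}{4N\tan z}.
\]
Since $\alpha_\rho$ is irrational, Weyl's equidistribution theorem shows that such $N$ have density zero. Outside a set of density zero, therefore,
\begin{equation}\label{hard}
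a_c(N)\sim\frac{2\sqrt2\,\pi}{\sqrt b\,N}.
\end{equation}
The constant is independent of $k$ and of the higher coefficients of $C$. No genericity is assumed.

\emph{Soft chains with $k=\pi-\pi/\ell$.} Here $\sin(k/2)>\frac12$. Equation~\eqref{res} forces $n=1$ and $h\in\{k/2,\pi/2\}$, so $\mathcal R$ is empty. If $\kappa\ne0$, then
\begin{equation}\label{soft}
a_c(N)\sim\Big(\frac{\pi^2}{\ell|\kappa|}\Big)^{1/(2\ell-2)}N^{-1/(\ell-1)} .
\end{equation}
By Sect.~\ref{s2}, this applies to the parabolic model for every $\ell\ge3$. The single chain $C=1+V^2$ thus exhibits all the exponents $\frac12,\frac13,\frac14,\dots$

\emph{Soft chains with other wave numbers.} Suppose $\mathcal R_o$ is nonempty. By equidistribution, each $\{N\alpha_\rho\}$ takes arbitrarily small values. On the other hand, all of them exceed $1/(2|\mathcal R_o|)$ on a set of admissible $N$ of lower density at least $\frac12$. Also $\sqrt N a_0$ stays away from zero, because $\gamma=O(a^4)$. Hence
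\begin{equation}\label{nolaw}
0=\liminf_{N\to\infty}\sqrt N\,a_c(N)<\limsup_{N\to\infty}\sqrt N\,a_c(N)<\infty,
\end{equation}
and $a_c$ is not asymptotic to any multiple of a power of $N$.

For $k<\pi/2$, this holds for every soft $C$, because of the umklapp resonance. It holds generically for all $r\le\ell-2$. Indeed, $n=1$ and $h=\frac\pi2-\frac\pi{2\ell}$ then define a resonance, since $\sin h\cos h<\sin(k/2)<\sin h$, and $h\ne\pi/4$.

\emph{The five modes for $C=1-V^2$.} For $\bphi_5$, Eqs.~\eqref{gamma} and~\eqref{k3} give $\gamma=-\frac3{320}a^4+O(a^6)<0$. Its only resonance is the umklapp one, with $h=\pi/3$ and $\tan z=\sqrt2$. Put
\[
\alpha=\frac{\arccos(1/3)}{2\pi},\qquad c_5=\frac{2\sqrt6\,(\sqrt3-1)}\pi .
\]
Then $\{-N\alpha_\rho\}=\{N\alpha\}$ for $N$ divisible by six. Combining~\eqref{main} with Sect.~\ref{s7}, we obtain
\begin{equation}\label{five}
\begin{aligned}
&\bphi_1:\quad A_c\sim\sqrt2\,\pi/N,\\
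&\bphi_2:\quad A_c\sim2\sqrt{\pi/N},\\
&\bphi_3:\quad A_c\sim2\sqrt2\,\pi/N,\\
&\bphi_4:\quad A_c=0,\\
&\bphi_5:\quad A_c\sim\frac{\sqrt6\,\pi}N\,\min\Big(1,\sqrt{c_5N\{N\alpha\}}\Big).
\end{aligned}
\end{equation}
The exponent conjectured in~\cite{CS} is thus correct for $\bphi_3$, incorrect for $\bphi_4$, and correct for $\bphi_5$ on a set of sizes of density one.

A pure power law for $\bphi_5$ along all sizes is equivalent to $\liminf_{6|N}N\{N\alpha\}\ge1/c_5$. By the metric theory of continued fractions, this inequality fails for almost every real number. We have not decided it for this particular $\alpha$.

\section{Conclusion}

We have determined the asymptotic Floquet threshold of the symmetric standing waves with any fixed rational wave number in LC-chains with even capacitance and $C''(0)\ne0$. The results apply equally to FPU chains with even analytic potential and nonzero quartic term.

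Pinning to the lattice decides whether a wave has a positive threshold. In soft chains it also produces the exponents $1/(\ell-1)$. Modulational instability gives the universal law in hard chains. Finitely many resonances, all at irrational wave numbers, make the threshold depend on the arithmetic of $N$.

Our statements concern linear stability, and the estimates are not uniform in $\ell$. Openness of the resonances other than the umklapp one is proved for generic capacitance and remains undecided for the parabolic model. Formula~\eqref{main} covers both alternatives, and Eqs.~\eqref{hard}, \eqref{soft} and~\eqref{five} do not depend on the answer.

\end{document}
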